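\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]

\newcommand{\Diff}{\mathrm{Diff}_0(X)}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\GX}{\varGamma_X}
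\newcommand{\GGX}{\ddot{\varGamma}_X}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\mucl}{\mu_{\mathrm{cl}}}

\begin{document}

\title{Quasi-invariance and ergodicity\\ of cluster point processes on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mucl$ be the distribution of a cluster point process in a Riemannian manifold $X$, with centres distributed according to $\mu$. Under moment and positivity assumptions, Bogachev and Daletskii proved that $\mucl$ is quasi-invariant under $\Diff$, and they asked whether the irreducibility of its Dirichlet form is governed by $\mu$. We remove the moment assumptions and determine exactly which cluster distributions give quasi-invariance for every $\mu$. For Poisson and Gibbs centres we replace positivity by a necessary and sufficient condition, provided that one-point clusters occur everywhere. We then identify the invariant functions of $\mucl$ and answer the question. The form is irreducible for every admissible way of placing the cluster points if and only if the centre process, weighted by the cluster sizes, obeys a zero--one law for events that are unaffected by moving finitely many points. For stationary centres and non-empty clusters of i.i.d.\ sizes, this is precisely the tail triviality of $\mu$. Examples show that, for an individual cluster distribution, irreducibility is not determined by $\mu$ and does not imply ergodicity.

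\medskip
\noindent\textit{MSC\,2020:} Primary 60G55; Secondary 31C25, 37A40, 58J65, 60F20
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Analysis on the space $\GX$ of locally finite subsets of a Riemannian manifold $X$ starts from a probability measure that behaves well when the points are moved. If the measure is \emph{quasi-invariant} under the group $\Diff$ of compactly supported diffeomorphisms, it yields a unitary representation of this group, which is irreducible precisely when the measure is \emph{ergodic} \cite{VGG}. If its gradient form is closable, it yields a reversible dynamics of infinitely many particles, which converges to equilibrium in $L^2$ precisely when the form is \emph{irreducible}. For Poisson and Gibbs measures, the theory of this form was developed by Albeverio, Kondratiev and R\"ockner \cite{AKR1,AKR2}.

Cluster point processes are another basic class of models. Here each point $x$ of a hidden configuration of centres, with distribution $\mu$, is replaced by an independent finite cluster with distribution $\eta_x$. Bogachev and Daletskii studied the resulting measure $\mucl$ for Poisson \cite{BD1} and Gibbs \cite{BD2} centres in $\RR^d$, and then for general centres on a manifold \cite{BD}. The main theorem of \cite{BD} asserts that $\mucl$ is quasi-invariant. It assumes that every $\eta_x$ has an a.e.\ positive density on $\bigsqcup_n X^n$, together with moment conditions that make the expected number of clusters meeting a compact set finite. Under further smoothness and moment conditions, \cite{BD} also gives an integration-by-parts (IBP) formula and a Dirichlet form. Irreducibility was obtained in the Poisson and Gibbs cases, where it is inherited from the Dirichlet form of the centres. Whether the centres govern it in general is left open in \cite[\S4.5]{BD}.

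In the present paper, we first sharpen the quasi-invariance theorem. No moment condition is needed, and the cluster distributions that give quasi-invariance for every $\mu$ are characterised exactly (Theorem~\ref{th:qi}). For Poisson and Gibbs centres even positivity can be dropped: if one-point clusters occur everywhere, then $\mucl$ is quasi-invariant if and only if the \emph{averaged} cluster distribution is absolutely continuous (Theorem~\ref{th:gibbs}). This covers the Mat\'ern and Hawkes processes. We also weaken the hypotheses of the IBP formula, and prove closability without differentiability or second moments.

Our main results concern the open question. Give each centre a weight equal to the size of its cluster, and call the resulting random measure $\omega$. Under positivity, a function of the cluster process is $\Diff$-invariant if and only if it is almost surely a function of $\omega$ (Theorem~\ref{th:inv}). The Dirichlet form is irreducible for all admissible cluster distributions with prescribed size distributions \emph{if and only if} $\omega$ is trivial on the events that are unaffected by moving finitely many points (Theorem~\ref{th:main}). For i.i.d.\ non-zero sizes this becomes a condition on $\mu$ and a single integer, and for stationary $\mu$ it is just tail triviality (Corollary~\ref{cor:iid}). We also extend to general centres the transfer of irreducibility from the form of $\mu$ to that of $\mucl$ (Theorem~\ref{th:transfer}). The word ``all'' in Theorem~\ref{th:main} is essential: we exhibit one stationary centre process and two translation-covariant cluster distributions, with the same sizes, that give opposite answers.

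The closest general result on irreducibility is due to Suzuki \cite{Suz}. Under regularity conditions he derives it from tail triviality and number rigidity, and he asks whether rigidity can be dropped. For the measures studied here the answer is yes in the stationary case and no in general. The positive answer rests on a point-process version of results of Berbee and den Hollander \cite{BH} and Schmidt \cite{Sch} on sums of stationary sequences. The device of lifting to labelled clusters and projecting back is taken from \cite{BD}. Kolmogorov's zero--one law was used in a related way for perturbed lattices by Peres and Sly \cite{PS}.

The paper is organised as follows. Section~\ref{sec:2} contains general facts about measures on configurations. Cluster measures and their zero--one laws are the subject of Section~\ref{sec:3}. Section~\ref{sec:4} treats quasi-invariance, integration by parts and closability, and Section~\ref{sec:5} treats ergodicity and irreducibility. Examples and counterexamples are collected in Section~\ref{sec:6}.

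\section{Configuration spaces and measures}\label{sec:2}

\subsection{General setup}

Throughout, $X$ is a connected Riemannian manifold without boundary, of dimension $d\ge1$, with volume measure $\vol(\rd y)=\rd y$. Let $\GGX$ be the space of locally finite integer-valued measures on $X$, with its usual Borel structure. Let $\GX\subset\GGX$ consist of the simple ones, which we also regard as subsets of $X$. We write $\gamma_B$ for the restriction of $\gamma$ to $B$, and $\langle\phi,\gamma\rangle=\int\phi\,\rd\gamma$.

Denote by $\frakX\subset\GX$ the set of finite configurations and by $\frakX_n(U)$ the set of $n$-point subsets of $U$, with $\frakX_n:=\frakX_n(X)$. If $U$ is open and connected, then $\frakX_n(U)$ is a connected manifold. The Lebesgue--Poisson measure $\lambda$ on $\frakX$ is the image of $\sum_{n\ge0}\vol^{\otimes n}/n!$. For measurable $H\ge0$ it satisfies
\begin{equation}\label{eq:mecke}
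\int\sum_{y\in\xi}H(y,\xi-\delta_y)\,\lambda(\rd\xi)=\iint H(y,\xi)\,\rd y\,\lambda(\rd\xi).
\end{equation}

A map $\varphi\in\Diff$ acts on configurations pointwise. A measure $P$ is \emph{quasi-invariant} if $\varphi^*P:=P\circ\varphi^{-1}$ is equivalent to $P$ for each $\varphi$. A function $F$ is \emph{invariant} if $F\circ\varphi=F$ holds $P$-a.s.\ for each $\varphi$. A quasi-invariant measure is \emph{ergodic} if all invariant functions are a.s.\ constant.

\begin{definition}
Let $m\ge0$ be an integer. Write $\gamma\sim_m\gamma'$ if, for some compact $K\subset X$,
\[
\gamma_{K^c}=\gamma'_{K^c}\qquad\text{and}\qquad\gamma(K)-\gamma'(K)\in m\ZZ .
\]
Let $\T_m$ be the $\sigma$-algebra of Borel subsets of $\GGX$ that are unions of $\sim_m$-classes.
\end{definition}

Thus $\T_1$ is the usual tail $\sigma$-algebra, $\T_0$ consists of the events unaffected by moving finitely many points, and $\T_1\subset\T_m\subset\T_0$.

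\begin{remark}\label{rm:tail}
Let $A\in\T_m$ and let $L$ be a relatively compact Borel set. Then $\one_A$ is a Borel function of $\gamma_{L^c}$ and $\gamma(L)$ modulo $m$, as one sees by collecting the points of $L$ at one site. Conversely, suppose that $L_k$ exhaust $X$ and that an event coincides a.s., for each $k$, with an event $A_k$ of this form for $L=L_k$. Then it coincides a.s.\ with $\limsup_k A_k\in\T_m$.
\end{remark}

\subsection{Quasi-invariant measures}

The following lemma is essentially contained in \cite{VGG}; we include a proof. For a finite measure $P$ on $\GX$, let $P_{U,n}$ be the image of its restriction to $\{\gamma(U)=n\}$ under the map $\gamma\mapsto(\gamma_U,\gamma_{U^c})\in\frakX_n(U)\times\GX$.

\begin{lemma}\label{lm:vgg}
\textup{(a)} The measure $P$ is quasi-invariant if and only if, for every connected open $U\subset X$ and every $n$, the measure $P_{U,n}$ is equivalent to $\lambda\otimes\kappa$ for some finite measure $\kappa=\kappa_{U,n}$.

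\textup{(b)} In that case, an event is invariant if and only if it coincides a.s.\ with an event in $\T_0$.
\end{lemma}

\begin{proof}
(a) Each $\varphi\in\Diff$ is supported in some relatively compact connected open set $U$. It then acts only on the first factor and preserves $\lambda$-null sets. This proves sufficiency.

For necessity, let $n\ge1$. Cover $\frakX_n(U)$ by countably many charts $O=B_1\times\dots\times B_n$, where the $B_i$ are coordinate balls of radius $1$ whose concentric balls of radius $4$ have disjoint compact closures in $U$. For $t=(t_1,\dots,t_n)$ with $|t_i|<2$, there is a diffeomorphism $\varphi_t$ supported in $U$ that acts on $O$ as translation by $t$. Put $\tilde O:=O\times\GX$ and $\kappa_O:=P_{U,n}(O\times\cdot\,)$. By Fubini's theorem, for any Borel set $E\subset\tilde O$,
\[
\int P_{U,n}\bigl(\varphi_t^{-1}(E\cap\varphi_t\tilde O)\bigr)\,\rd t=(\mathrm{Leb}\otimes\kappa_O)(E).
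\]
If $P_{U,n}(E)=0$, the left-hand side vanishes by quasi-invariance. If the right-hand side vanishes, then $P_{U,n}(E\cap\varphi_t\tilde O)=0$ along a sequence $t\to0$. The corresponding sets $\varphi_t\tilde O$ cover $\tilde O$, so $P_{U,n}(E)=0$. Hence $P_{U,n}$ is equivalent to $\lambda\otimes\kappa_O$ on $\tilde O$. Overlapping charts have equivalent measures $\kappa_O$, so by connectedness all the $\kappa_O$ are equivalent.

(b) Events in $\T_0$ are invariant because $\varphi(\gamma)\sim_0\gamma$. Conversely, let $A$ be invariant. The restrictions of $P$ to $A$ and $A^c$ are quasi-invariant and mutually singular, so the measures $\kappa$ given for them by (a) are mutually singular. Thus $A$ is a.s.\ determined by $\gamma(U)$ and $\gamma_{U^c}$, and Remark~\ref{rm:tail} applies.
\end{proof}

\subsection{Stationary measures}

We call a probability measure on $\GGX$ \emph{stationary} if it is preserved by a homeomorphism $\tau$ of $X$ such that, for any compact sets $K$ and $L$, we have $\tau^j(K)\cap L=\emptyset$ for all large $j$. Examples of such $\tau$ are the non-zero translations of $\RR^d$ and the non-elliptic isometries of hyperbolic space. For the analogue of the next statement for random sequences, see \cite{BH,Sch}.

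\begin{proposition}\label{pr:stat}
Under a stationary measure $P$, all the $\sigma$-algebras $\T_m$, $m\ge0$, coincide modulo null sets.
\end{proposition}

\begin{proof}
Let $f$ be the indicator of an event in $\T_0$. Fix a compact set $K$ and put $K_j:=\tau^j(K)$, $j\ge0$. Let $\gamma$ have distribution $P$. Obtain $\gamma^j$ from $\gamma$ by keeping $\gamma_{K_j^c}$ and resampling the rest from its conditional distribution given $\gamma_{K_j^c}$. Do this independently for different $j$, given $\gamma$. Since $f$ is an $L^2$-limit of local functions and $K_j$ leaves every compact set,
\begin{equation}\label{eq:far}
\PP\{f(\gamma^j)\ne f(\gamma)\}=2\,\EE\bigl(f(\gamma)-\EE[f(\gamma)\mid\gamma_{K_j^c}]\bigr)^2\to0,\qquad j\to\infty .
\end{equation}
Fix $k\in\ZZ$. Let $E_j:=\{\gamma^j(K_j)-\gamma(K_j)=k\}$ and
\[
u(\gamma):=\PP\bigl(E_0\cap\{f(\gamma^0)\ne f(\gamma)\}\mid\gamma\bigr).
\]
Stationarity gives $\PP(E_j\mid\gamma)\ge u(\tau^{-j}\gamma)$ a.s. On $E_0\cap E_j$ we have $\gamma^0\sim_0\gamma^j$, and so $f(\gamma^0)=f(\gamma^j)$. By conditional independence,
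\[
\EE\bigl[u(\gamma)\,u(\tau^{-j}\gamma)\bigr]\le\PP\{f(\gamma^j)\ne f(\gamma)\},\qquad j\ge1 .
\]
By the mean ergodic theorem, the Ces\`aro limit of the left-hand side is at least $(\EE u)^2$. Hence $u=0$ a.s.\ by \eqref{eq:far}. Summing over $k$ gives $f(\gamma^0)=f(\gamma)$ a.s., so $f$ is a.s.\ a function of $\gamma_{K^c}$. As $K$ is arbitrary, $f$ is a.s.\ $\T_1$-measurable.
\end{proof}

\section{Cluster measures on configuration spaces}\label{sec:3}

\subsection{Construction}

Let $\mu$ be a probability measure on $\GX$, and let $\{\eta_x\}_{x\in X}$ be a measurable family of probability measures on $\frakX$. Sample the centres $\zeta$ from $\mu$. Given $\zeta$, sample independent clusters $\xi_x$, $x\in\zeta$, with distributions $\eta_x$. Put
\begin{equation}\label{eq:def}
\gamma:=\sum_{x\in\zeta}\xi_x,\qquad\omega:=\sum_{x\in\zeta}\xi_x(X)\,\delta_x .
\end{equation}
The \emph{cluster measure} $\mucl$ is the distribution of $\gamma$; see \cite[\S2.3, Appendix~A]{BD} for questions of measurability. We call $\omega\in\GGX$ the \emph{weighted centre process}. Our only standing assumption is the following.

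\begin{condition}\label{c:proper}
The configuration $\gamma$ is a.s.\ locally finite and simple.
\end{condition}

Let $p_x(n):=\eta_x(\frakX_n)$ be the size distribution, and let $\eta_x^n:=\eta_x(\,\cdot\mid\frakX_n)$. If $p_x(n)=0$, take $\eta_x^n$ to be the point mass at $n\delta_x$. The distribution of $\omega$ depends only on $\mu$ and $\{p_x\}$. Given $\omega$, the non-empty clusters are independent with distributions $\eta_x^{\omega\{x\}}$, $x\in\supp\omega$.

\subsection{Zero--one laws}

The results of this section need no regularity of $\mu$ or $\eta_x$.

\begin{proposition}\label{pr:01}
For any $m\ge0$ and $A\in\T_m$, there is $A'\in\T_m$ such that $\one_A(\gamma)=\one_{A'}(\omega)$ a.s.
\end{proposition}

\begin{proof}
For an arbitrary $\omega\in\GGX$, take independent clusters with distributions $\eta_x^{\omega\{x\}}$. Let $q(\omega)$ be the probability that their sum is locally finite and lies in $A$. Replacing finitely many clusters by others of the same sizes does not affect this event. Hence $q(\omega)\in\{0,1\}$ by Kolmogorov's zero--one law.

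Suppose that $\omega\sim_m\omega'$, with a compact set $K$ as in the definition. Use the same clusters for all centres outside $K$. The two sums then consist of a common part and of $\omega(K)$, respectively $\omega'(K)$, further points. Therefore $q(\omega)=q(\omega')$, and $A':=\{q=1\}$ has the required properties.
\end{proof}

We say that the sizes are \emph{i.i.d.} if $p_x=p$ does not depend on $x$ and $p(0)<1$. In this case, let $S:=\{n:p(n)>0\}$, let $D\subset\ZZ$ be the group generated by $S-S$, and pick $a\in S$. Define the integer $m(p)\ge0$ by
\begin{equation}\label{eq:m}
m(p)\,\ZZ=\{k\in\ZZ:\ ka\in D\}.
\end{equation}
It does not depend on $a$. For example, $m(p)=0$ if the size is fixed, $m(p)=2$ if $S=\{1,3\}$, and $m(p)=1$ if $S$ contains $0$ or two consecutive integers.

\begin{proposition}\label{pr:iid}
Suppose that the sizes are i.i.d.\ and that $\zeta$ is a.s.\ infinite. Put $m=m(p)$. Then every event $\{\omega\in A\}$ with $A\in\T_0$ coincides a.s.\ with an event $\{\zeta\in A'\}$ with $A'\in\T_m$. If $p(0)=0$, the converse also holds.
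\end{proposition}

\begin{proof}
For an infinite $\zeta=\sum_i\delta_{x_i}\in\GGX$, put $q(\zeta):=\PP\{\sum_iN_i\delta_{x_i}\in A\}$, where the $N_i$ are independent with distribution $p$. This event is invariant under finite permutations of the $N_i$. Hence $q(\zeta)\in\{0,1\}$ by the Hewitt--Savage law. In particular, $q(\zeta)$ is unchanged if we condition finitely many $N_i$ to take prescribed values in $S$.

Let $\zeta'\sim_m\zeta$, with a compact set $K$, and put $k=\zeta(K)$, $k'=\zeta'(K)$. By \eqref{eq:m}, there are $s_i,s_i'\in S$ such that
\[
ka+s_1+\dots+s_r=k'a+s_1'+\dots+s_r' .
\]
Give size $a$ to all centres in $K$. Choose $r$ centres outside $K$, and give them the sizes $s_i$ in $\zeta$ and $s_i'$ in $\zeta'$. Give the remaining centres the same random sizes in both configurations. The two weighted configurations are $\sim_0$-equivalent, so $q(\zeta)=q(\zeta')$. Take $A':=\{\zeta:\zeta(X)=\infty,\ q(\zeta)=1\}$.

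If $p(0)=0$, then $\omega_{K^c}$ determines $\zeta_{K^c}$. Moreover, $\omega(K)-a\zeta(K)\in D$, so $\omega(K)$ determines $\zeta(K)$ modulo $m$. The converse now follows from Remark~\ref{rm:tail}.
\end{proof}

\section{Quasi-invariance and integration by parts}\label{sec:4}

\subsection{Arbitrary centres}

\begin{condition}\label{c:pos}
Whenever $p_x(n)>0$, the measure $\eta_x^n$ is equivalent to the restriction of $\lambda$ to $\frakX_n$.
\end{condition}

Unlike the positivity assumption of \cite[\S4.2]{BD}, this puts no restriction on the cluster sizes. It makes the simplicity of $\gamma$ automatic.

\begin{theorem}\label{th:qi}
Condition~\textup{\ref{c:pos}} holds if and only if $\mucl$ is quasi-invariant for every $\mu$ such that $\gamma$ is a.s.\ locally finite. In that case, with $\rho_x:=\rd(\varphi^*\eta_x)/\rd\eta_x$,
\begin{equation}\label{eq:RN}
\frac{\rd(\varphi^*\mucl)}{\rd\mucl}(\gamma)=\EE\Bigl[\,\prod_{x\in\zeta}\rho_x(\xi_x)\Bigm|\gamma\Bigr].
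\end{equation}
\end{theorem}

\begin{proof}
If $x$ is the only centre, then $\mucl=\eta_x$. Necessity thus follows from Lemma~\ref{lm:vgg}(a) with $U=X$.

Conversely, assume Condition~\ref{c:pos} and let $K=\supp\varphi$. The densities $\rho_x$ exist. They can be chosen jointly measurable and equal to $1$ on clusters that miss $K$. For a finite set $J\subset\zeta$, let $E_J$ be the event that all clusters with centres outside $J$ miss $K$. On $E_J$, the map $\varphi$ moves only the clusters indexed by $J$. A change of variables in these finitely many clusters gives, for $F\ge0$,
\[
\EE\bigl[F(\varphi(\gamma))\,\one_{E_J}\bigm|\zeta\bigr]=\EE\Bigl[F(\gamma)\,\one_{E_J}\prod_{x\in\zeta}\rho_x(\xi_x)\Bigm|\zeta\Bigr].
\]
By local finiteness, the events $E_J$ increase to an event of full probability as $J\uparrow\zeta$. Passing to the limit and integrating over $\zeta$, we get $\varphi^*\mucl\ll\mucl$ and \eqref{eq:RN}. The same applies to $\varphi^{-1}$.
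\end{proof}

\subsection{Poisson and Gibbs centres}

Let $\theta$ be a locally finite measure on $X$. We call $\mu$ \emph{$\theta$-tolerant} if there is a function $r$ with $0<r<\infty$ such that, for all measurable $H\ge0$,
\begin{equation}\label{eq:GNZ}
\int\sum_{x\in\zeta}H(x,\zeta-\delta_x)\,\mu(\rd\zeta)=\iint H(x,\zeta)\,r(x,\zeta)\,\theta(\rd x)\,\mu(\rd\zeta).
\end{equation}
In other words, the reduced Campbell measure of $\mu$, defined by the left-hand side, is equivalent to $\theta\otimes\mu$. This is a form of insertion and deletion tolerance (cf.\ \cite{HS}). It holds for Poisson measures and for Gibbs measures with finite local energy. Define the averaged cluster distribution
\[
\bar\sigma(\rd\xi):=\int_X\eta_x(\rd\xi)\,\theta(\rd x).
\]
Only its null sets will matter, so here $\theta$ may be replaced by an equivalent finite measure.

\begin{theorem}\label{th:gibbs}
Let $\mu$ be $\theta$-tolerant. Suppose that one-point clusters occur everywhere, in the sense that $\lambda\ll\bar\sigma$ on $\frakX_1$. Then the following are equivalent\textup{:}
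\begin{enumerate}
\item[\rm(i)] $\mucl$ is quasi-invariant\textup{;}
\item[\rm(ii)] $\bar\sigma\ll\lambda$\textup{;}
\item[\rm(iii)] $\mucl$ is $\vol$-tolerant.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $P=\mucl$. Given $\zeta$, the cluster $\xi_x$ is independent of $\gamma-\xi_x$, which is the cluster process built on $\zeta-\delta_x$. Hence \eqref{eq:GNZ} implies, for $H\ge0$,
\begin{equation}\label{eq:null}
\EE\sum_{x\in\zeta}H(\xi_x,\gamma-\xi_x)=0\quad\Longleftrightarrow\quad H=0\ \ (\bar\sigma\otimes P)\text{-a.e.}
\end{equation}

(i)$\Rightarrow$(ii). Let $E\subset\frakX$ be $\lambda$-null. We may assume that all its members lie in a relatively compact connected open set $U$. The finite configurations that contain a member of $E$ also form a $\lambda$-null set. By Lemma~\ref{lm:vgg}(a), $\gamma_U$ a.s.\ contains no member of $E$. So a.s.\ no cluster belongs to $E$, and $\bar\sigma(E)=0$ by \eqref{eq:null}.

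(ii)$\Rightarrow$(iii). Let $C$ be the reduced Campbell measure of $P$; it is $\sigma$-finite. Suppose that $C(E)=0$. Keeping only the points that form one-point clusters and using \eqref{eq:null}, we get $(\vol\otimes P)(E)=0$. Thus $\vol\otimes P\ll C$.

If $P(A)=0$, then $\{(y,\gamma):\gamma+\delta_y\in A\}$ is $C$-null, and hence $(\vol\otimes P)$-null. Iterating this statement gives
\begin{equation}\label{eq:insert}
P(A)=0\quad\Longrightarrow\quad\iint\one_A(\gamma+\xi)\,\lambda(\rd\xi)\,P(\rd\gamma)=0 .
\end{equation}
Now suppose that $(\vol\otimes P)(E)=0$. Apply \eqref{eq:insert} to the sections of $E$ and use \eqref{eq:mecke}. This shows that the function
\[
H(\xi,\gamma):=\sum_{y\in\xi}\one_E(y,\gamma+\xi-\delta_y)
\]
vanishes $(\lambda\otimes P)$-a.e. By (ii), it vanishes $(\bar\sigma\otimes P)$-a.e. Therefore $C(E)=\EE\sum_xH(\xi_x,\gamma-\xi_x)=0$ by \eqref{eq:null}, and $C$ is equivalent to $\vol\otimes P$.

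(iii)$\Rightarrow$(i). Iterate equation \eqref{eq:GNZ} for $P$, removing $n$ points from $U$ and requiring that none remain there. It follows that $P_{U,n}$ is equivalent to $\lambda\otimes\kappa$, where $\kappa$ is the restriction of $P$ to $\{\gamma(U)=0\}$. Now apply Lemma~\ref{lm:vgg}(a).
\end{proof}

The last implication is well known (cf.\ \cite{Buf}). For bounded translation-covariant clusters, the hypothesis on one-point clusters is itself necessary (Section~\ref{sec:6.1}). We do not obtain a criterion for unbounded clusters when this hypothesis fails.

\subsection{Integration by parts}

Let $\FC$ be the class of functions $F(\gamma)=f(\langle\phi_1,\gamma\rangle,\dots,\langle\phi_k,\gamma\rangle)$ with $f\in C_b^\infty(\RR^k)$ and $\phi_j\in C_0^\infty(X)$. For such $F$ put
\[
\nabla_yF(\gamma):=\sum_{j=1}^k\partial_jf(\langle\phi_1,\gamma\rangle,\dots,\langle\phi_k,\gamma\rangle)\,\nabla\phi_j(y),\qquad|\nabla F|_\gamma^2:=\sum_{y\in\gamma}|\nabla_yF(\gamma)|^2 .
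\]

\begin{theorem}\label{th:ibp}
Suppose that, whenever $n\ge1$ and $p_x(n)>0$, the randomly ordered points of a cluster with distribution $\eta_x^n$ have a density $h\in W^{1,1}_{\mathrm{loc}}(X^n)$. To the $i$th point $y$ of the cluster attach the vector $\beta(y):=\nabla_ih/h$, evaluated at the cluster. Assume that, for every compact $K$,
\begin{equation}\label{eq:beta}
\EE\sum_{y\in\gamma\cap K}(1+|\beta(y)|)<\infty .
\end{equation}
Then, for every $F\in\FC$ and every smooth compactly supported vector field $v$,
\[
\int\sum_{y\in\gamma}\nabla_yF(\gamma)\cdot v(y)\,\mucl(\rd\gamma)=-\int FB^v\,\rd\mucl,
\]
where $B^v(\gamma):=\EE\bigl[\sum_{y\in\gamma}(\beta\cdot v+\Div v)(y)\bigm|\gamma\bigr]$ belongs to $L^1(\mucl)$.
\end{theorem}

\begin{proof}
Condition on $\omega$ and on all points except the $i$th point $y$ of the cluster at $x$. The conditional density of $y$ is a.s.\ in $W^{1,1}_{\mathrm{loc}}(X)$, and its gradient is $\beta$ times the density. By the divergence theorem,
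\[
\nabla_yF\cdot v(y)+F\,(\beta\cdot v+\Div v)(y)
\]
has conditional mean zero. Sum over $x$ and $i$ and take expectations, which is justified by \eqref{eq:beta}.
\end{proof}

Only the points inside $K$ enter \eqref{eq:beta}. The conditions of \cite[\S4.3]{BD} involve all points of every cluster that meets $K$.

\subsection{Dirichlet forms and equilibrium dynamics}

For a probability measure $P$ on $\GX$, set
\[
\E_P(F):=\int|\nabla F|^2_\gamma\,P(\rd\gamma),\qquad F\in\FC .
\]
Testing with $\sin\langle\phi,\gamma\rangle$ and $\cos\langle\phi,\gamma\rangle$ shows that $\E_P$ is finite on $\FC$ if and only if $P$ has finite local first moments. The first of the following conditions is therefore unavoidable.

\begin{condition}\label{c:mom}
$\EE\,\gamma(K)<\infty$ for every compact $K$.
\end{condition}

\begin{condition}\label{c:clos}
Whenever $p_x(n)>0$, the form $\E_{\eta_x^n}$ is closable in $L^2(\eta_x^n)$.
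\end{condition}

We write $\Ker\E_P$ for the set of $L^2(P)$-limits of sequences $F_k\in\FC$ with $\E_P(F_k)\to0$. The form is \emph{irreducible} if $\Ker\E_P$ consists of constants. For a closable form, $\Ker\E_P$ is the kernel of the closure, so this is the usual notion.

\begin{remark}\label{rm:hamza}
Suppose that $\eta_x^n$ has a density $h$ which vanishes a.e.\ outside an open set $O\subset\frakX_n$, and that $1/h\in L^1_{\mathrm{loc}}(O)$. By the Cauchy--Schwarz inequality, convergence in $L^2(\eta_x^n)$ implies convergence in $L^1_{\mathrm{loc}}(O)$. Hence $\E_{\eta_x^n}$ is closable, and it is irreducible if $O$ is connected. In particular, both properties hold for continuous positive densities. Closability also holds if $\sqrt h\in W^{1,2}_{\mathrm{loc}}$, since the gradient then has a densely defined adjoint. These criteria are standard \cite[Ch.~II]{MR0}.
\end{remark}

\begin{theorem}\label{th:clos}
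Under Conditions~\textup{\ref{c:mom}} and \textup{\ref{c:clos}}, the form $\E_{\mucl}$ is closable.
\end{theorem}

\begin{proof}
Let $F_k\to0$ in $L^2(\mucl)$, and suppose that $\nabla F_k$ converges in $L^2$ to a vector field $V$. Passing to a subsequence, we may assume that
\[
\sum_k\EE\bigl(F_k^2+|\nabla F_k-V|_\gamma^2\bigr)<\infty .
\]
Condition on $\omega$, choose $x\in\supp\omega$, and put $n=\omega\{x\}$. Condition further on the sum $\gamma'$ of the other clusters. The functions $\xi\mapsto F_k(\xi+\gamma')$ belong to $\FC$. By Fubini's theorem, a.s.\ they tend to $0$ in $L^2(\eta_x^n)$, and their gradients tend to $(V_y(\xi+\gamma'))_{y\in\xi}$. By Condition~\ref{c:clos}, this limit is zero. Thus $V$ vanishes a.s.\ on every cluster.
\end{proof}

\begin{remark}
If $X$ is complete, a closable form $\E_P$ with finite local first moments has a quasi-regular local closure on $\GGX$ \cite{MR}. Theorem~\ref{th:clos} then gives a conservative $\mucl$-symmetric diffusion on $\GGX$. In $\RR^d$, Osada \cite{Osa} has recently derived closability from a locally integrable logarithmic derivative. Theorem~\ref{th:clos} needs no derivative.
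\end{remark}

\section{Ergodicity and irreducibility}\label{sec:5}

\subsection{Invariant functions}

\begin{condition}\label{c:irr}
Whenever $p_x(n)>0$, the form $\E_{\eta_x^n}$ is irreducible.
\end{condition}

This condition cannot be omitted, as the case of a single cluster of fixed size shows. Given $\mu$, we call the family $\{\eta_x\}$ \emph{admissible} if it satisfies Conditions~\ref{c:pos}, \ref{c:mom}, \ref{c:clos} and~\ref{c:irr}. By Remark~\ref{rm:hamza}, it suffices that the $\eta_x^n$ have continuous positive densities and that Condition~\ref{c:mom} holds.

\begin{theorem}\label{th:inv}
\textup{(a)} Under Condition~\textup{\ref{c:pos}}, the following properties of a measurable function $F$ on $\GX$ are equivalent\textup{:}
\begin{enumerate}
\item[\rm(i)] $F$ is invariant with respect to $\mucl$\textup{;}
\item[\rm(ii)] $F$ is $\mucl$-a.s.\ equal to a $\T_0$-measurable function\textup{;}
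\item[\rm(iii)] $F(\gamma)=G(\omega)$ a.s.\ for some $\T_0$-measurable function $G$\textup{;}
\item[\rm(iv)] $F(\gamma)=G(\omega)$ a.s.\ for some measurable function $G$.
\end{enumerate}
The implications \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)} require only that $\mucl$ be quasi-invariant.

\textup{(b)} If $\{\eta_x\}$ is admissible, then every $F\in\Ker\E_{\mucl}$ is invariant. In particular, ergodicity implies irreducibility.
\end{theorem}

\begin{proof}
(a) Applied to the level sets of $F$, Lemma~\ref{lm:vgg}(b) gives (i)$\Leftrightarrow$(ii), and Proposition~\ref{pr:01} gives (ii)$\Rightarrow$(iii). Clearly (iii) implies (iv). Assume (iv). Given $\omega$, the distribution of $\gamma$ is a cluster measure with deterministic centres, so it is quasi-invariant by Theorem~\ref{th:qi}. Under this distribution $F$ equals the constant $G(\omega)$ a.s. Hence $F(\varphi(\gamma))=G(\omega)=F(\gamma)$ a.s., which is (i).

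(b) Choose $F_k\in\FC$ such that $\sum_k\EE\bigl((F_k-F)^2+|\nabla F_k|_\gamma^2\bigr)<\infty$. Condition as in the proof of Theorem~\ref{th:clos}. Almost surely, the function $\xi\mapsto F(\xi+\gamma')$ belongs to $\Ker\E_{\eta_x^n}$, and so it is constant by Condition~\ref{c:irr}.

Thus, given $\omega$, the variable $F(\gamma)$ is a function of independent clusters which is unchanged by averaging over any one of them. It is then unchanged by averaging over any finite number of them, and is constant by Kolmogorov's law. This is property (iv).
\end{proof}

So, under Condition~\ref{c:pos}, $\mucl$ is ergodic exactly when no non-constant function of $\omega$ can be recovered from $\gamma$.

\begin{remark}
If $\mucl$ is stationary, Proposition~\ref{pr:stat} allows us to replace $\T_0$ by $\T_1$ in (ii). Then $\mucl$ is ergodic if and only if it is tail trivial. For admissible clusters, tail triviality therefore implies irreducibility without the number rigidity assumed in \cite{Suz}.
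\end{remark}

\subsection{A criterion in terms of the centres}

\begin{theorem}\label{th:main}
Let $X$ be non-compact. Fix $\mu$ and size distributions $\{p_x\}$ such that $\EE\,\omega(K)<\infty$ for every compact $K$. The following are equivalent\textup{:}
\begin{enumerate}
\item[\rm(i)] the distribution of $\omega$ is trivial on $\T_0$\textup{;}
\item[\rm(ii)] $\mucl$ is ergodic for every admissible family $\{\eta_x\}$ with these size distributions\textup{;}
\item[\rm(iii)] $\E_{\mucl}$ is irreducible for every such family.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th:inv} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Suppose that $A\in\T_0$ and $0<\PP\{\omega\in A\}<1$. We construct an admissible family for which $\one_A(\omega)$ is a limit of cylinder functions of $\gamma$ whose energy tends to zero.

\smallskip
\emph{Step 1: approximation by counts.} We choose disjoint relatively compact Borel sets $C_1,C_2,\dots$, integers $1=j_1<j_2<\cdots$ and events $A_k$ with the following properties. The sets $L_j:=C_1\cup\dots\cup C_j$ eventually contain any given compact set. The event $A_k$ is determined by the counts $\omega(L_j)$, $j_k\le j\le j_{k+1}$, and
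\begin{equation}\label{eq:Ak}
\PP\bigl(A_k\,\triangle\,\{\omega\in A\}\bigr)\le2^{-k}.
\end{equation}
Start with any $C_1$, and suppose that $L=L_{j_k}$ has been chosen. By Remark~\ref{rm:tail}, the event $\{\omega\in A\}$ is determined by $\omega(L)$ and $\omega_{L^c}$. It can therefore be approximated as in \eqref{eq:Ak} by an event determined by $\omega(L)$ and the values of $\omega$ on finitely many disjoint relatively compact subsets of $L^c$. Append these subsets to the list. Then append the part not yet covered of the $k$th member of a fixed compact exhaustion of $X$, and let $j_{k+1}$ be its index.

\smallskip
\emph{Step 2: cylinder functions.} Take a smooth proper function $\ell$ from $X$ onto $[0,\infty)$. For $j\ge1$, let $b_j$ be a smooth probability density supported in $\{|\ell-j|<1/4\}$. Put $\phi_j:=\chi(\ell-j)\in C_0^\infty(X)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$. On $\supp b_i$, we have $\nabla\phi_j=0$, and $\phi_j$ equals $1$ if $i\le j$ and $0$ if $i>j$.

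Adding up disjoint bump functions at integer points, we find $f_k\in C_b^\infty$ with $0\le f_k\le1$ and $\one_{A_k}=f_k(\omega(L_{j_k}),\dots,\omega(L_{j_{k+1}}))$. Define
\[
F_k(\gamma):=f_k\bigl(\langle\phi_{j_k},\gamma\rangle,\dots,\langle\phi_{j_{k+1}},\gamma\rangle\bigr),\qquad
w:=\sum_k\|\nabla f_k\|_\infty^2\sum_{j=j_k}^{j_{k+1}}|\nabla\phi_j|^2 .
\]
The sum defining $w$ is locally finite, so $w$ is continuous. It vanishes on every $\supp b_i$, and $\sum_k|\nabla F_k|_\gamma^2\le\langle w,\gamma\rangle$.

\smallskip
\emph{Step 3: the clusters.} Choose a smooth positive probability density $g$ with $\int wg\,\rd y<\infty$. Choose $\varepsilon_j\in(0,1)$ with $c:=\sum_j\varepsilon_j\,\EE\,\omega(C_j)<\infty$. For $x\in C_j$, let the cluster have size distribution $p_x$ and independent points with density
\[
(1-\varepsilon_j)\,b_j+\varepsilon_j\,g .
\]
The intensity of $\gamma$ is at most $\sum_j\EE\,\omega(C_j)\,b_j+cg$, which is locally integrable. So this family is admissible.

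The expected number of points drawn from the component $g$ is $c$, so a.s.\ there are finitely many. For all large $j$, these points lie in $\{\ell\le j\}$ and their centres lie in $L_j$, which gives $\langle\phi_j,\gamma\rangle=\omega(L_j)$. Hence a.s.\ $F_k(\gamma)=\one_{A_k}$ for all large $k$. By \eqref{eq:Ak}, $F_k(\gamma)\to\one_A(\omega)$ a.s.\ and in $L^2$. On the other hand,
\[
\sum_k\E_{\mucl}(F_k)\le\EE\langle w,\gamma\rangle=c\int wg\,\rd y<\infty .
\]
Thus $\Ker\E_{\mucl}$ contains a non-constant function, and (iii) fails.
\end{proof}

\begin{corollary}\label{cor:iid}
Suppose that $\zeta$ is a.s.\ infinite and that the sizes are i.i.d. Let $m=m(p)$ be given by \eqref{eq:m}.
\begin{enumerate}
\item[\rm(a)] If $\mu$ is trivial on $\T_m$, then $\mucl$ is ergodic whenever it is quasi-invariant, and $\E_{\mucl}$ is irreducible for every admissible family.
\item[\rm(b)] Let $p(0)=0$ and $\EE\,\omega(K)<\infty$ for every compact $K$. Then $\E_{\mucl}$ is irreducible for all admissible families with size distribution $p$ if and only if $\mu$ is trivial on $\T_m$.
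\item[\rm(c)] If $\mu$ is stationary, then triviality on $\T_m$ in \textup{(a)} and \textup{(b)} is equivalent to tail triviality, whatever $p$ may be.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Proposition~\ref{pr:iid} combined with Theorems~\ref{th:inv} and \ref{th:main}, respectively. Part (c) is Proposition~\ref{pr:stat}.
\end{proof}

If $p(0)>0$, part (b) applies after discarding the centres of empty clusters, that is, to an independent thinning of $\mu$. Tail trivial centre processes include deterministic configurations, extremal Gibbs measures \cite{Pre}, determinantal processes with Hermitian kernels (see \cite{BQS}) and the $\mathrm{Sine}_\beta$ processes \cite{AS}.

\subsection{Comparison with the Dirichlet form of the centres}

We now use the push-forward setting of \cite[\S3.4]{BD}. Let $W$ be a measurable space and $Q$ a probability measure on $\bigsqcup_nW^n$. Suppose that $\eta_x$ is the distribution under $Q$ of $\sum_i\delta_{\psi_x(w_i)}$, for a measurable map $(x,w)\mapsto\psi_x(w)\in X$. Assume that $x\mapsto\psi_x(w)$ is $C^1$, with derivative $\rd_x\psi_x(w)$ bounded in norm by $L(w)\ge1$, and that
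\begin{equation}\label{eq:lip}
c:=\int\sum_iL(w_i)^2\,Q(\rd\bar w)<\infty .
\end{equation}
If the clusters are generated by isometries, as in Euclidean and homogeneous spaces, then \eqref{eq:lip} just says that the mean size is finite.

\begin{theorem}\label{th:transfer}
In this setting, let $X$ be complete and $\{\eta_x\}$ admissible. Suppose that $\zeta$ is a.s.\ infinite and has finite local first moments. If $\E_\mu$ is irreducible, then so is $\E_{\mucl}$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the linear span of the functions $e^{-\langle\phi,\gamma\rangle}$ with $0\le\phi\in C_0^\infty(X)$. It is dense in $\FC$ for the norm $(\|F\|_{L^2}^2+\E_{\mucl}(F))^{1/2}$. Indeed, in $F=f(\langle\phi_1,\gamma\rangle,\dots,\langle\phi_k,\gamma\rangle)$ we may take all $\phi_j\ge0$. By dominated convergence we may also take $f$ compactly supported. Then $f(t)$ is a smooth function of $(e^{-t_1},\dots,e^{-t_k})\in[0,1]^k$, which can be approximated in $C^1$ by polynomials.

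For $F=e^{-\langle\phi,\gamma\rangle}$ we have
\[
G(\zeta):=\EE[F(\gamma)\mid\zeta]=\prod_{x\in\zeta}u(x),\qquad u(x):=\int e^{-\langle\phi,\xi\rangle}\,\eta_x(\rd\xi)\in(0,1].
\]
By \eqref{eq:lip}, $u$ is $C^1$ and
\[
1-u(x)+|\nabla u(x)|^2\le\int\langle\phi+c|\nabla\phi|^2,\xi\rangle\,\eta_x(\rd\xi).
\]
Condition~\ref{c:mom} then gives $\EE\langle1-u+|\nabla u|^2,\zeta\rangle<\infty$. Put $\nabla_xG:=\nabla u(x)\prod_{x'\ne x}u(x')$.

We claim that $(G,\nabla G)$ is an $L^2(\mu)$-limit of pairs $(G',\nabla G')$ with $G'\in\FC$. By completeness, there are $\chi_R\in C_0^\infty(X)$ with $0\le\chi_R\le1$ and $|\nabla\chi_R|\le1$, equal to $1$ on the ball of radius $R$ about a fixed point. For $u_R:=1-\chi_R(1-u)$ we have $|\nabla u_R|\le|\nabla u|+1-u$. By dominated convergence, $\prod_xu_R(x)$ and its gradient tend to $G$ and $\nabla G$. Finally, $-\log u_R$ is a non-negative $C^1$ function with compact support. Approximating it in $C^1$ by non-negative smooth functions with a common compact support, and using the first moments of $\mu$, proves the claim.

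By linearity, the claim extends to $G=\EE[F(\gamma)\mid\zeta]$ for any $F\in\mathcal A$. Moreover, if $y_i=\psi_x(w_i)$ are the points of $\xi_x$, then
\[
\nabla_xG=\EE\Bigl[\sum_i(\rd_x\psi_x(w_i))^*\,\nabla_{y_i}F(\gamma)\Bigm|\zeta\Bigr].
\]
Applying the Cauchy--Schwarz inequality and summing over $x\in\zeta$, we obtain
\begin{equation}\label{eq:contract}
\int|\nabla G|_\zeta^2\,\mu(\rd\zeta)\le c\,\E_{\mucl}(F).
\end{equation}

Now let $F\in\Ker\E_{\mucl}$. It is an $L^2$-limit of functions in $\mathcal A$ whose energy tends to zero. By \eqref{eq:contract} and the claim, $\EE[F(\gamma)\mid\zeta]$ belongs to $\Ker\E_\mu$, so it is constant. The sizes are i.i.d., apart from the trivial case where all clusters are empty. By Theorem~\ref{th:inv} and Proposition~\ref{pr:iid}, $F(\gamma)$ is a.s.\ a function of $\zeta$. Hence $F$ is constant.
\end{proof}

No smoothness of $\mu$ is used here, and $\E_\mu$ need not be closable.

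\section{Examples}\label{sec:6}

\subsection{Mat\'ern and Hawkes processes}\label{sec:6.1}

Let $X=\RR^d$, let $\mu$ be $\vol$-tolerant, and let $\eta_x$ be the translate of $\eta_0$ by $x$. The hypothesis on one-point clusters in Theorem~\ref{th:gibbs} then reads $p(1)>0$.

A Mat\'ern cluster is a Poisson number of independent uniform points in a ball around the centre. A Hawkes cluster is the family tree of a subcritical Poisson branching process with absolutely continuous displacements, including its ancestor at the centre. Neither satisfies Condition~\ref{c:pos}, and in the second case $\eta_x$ is even singular. In both cases, however, $\bar\sigma\ll\lambda$ and $p(1)>0$. So $\mucl$ is quasi-invariant whenever it is locally finite. Since $m(p)=1$, it is also ergodic if $\zeta$ is a.s.\ infinite and $\mu$ is tail trivial.

For clusters of diameter at most $R$, with $p(0)<1$, we obtain a complete criterion:
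\[
\mucl\ \text{is quasi-invariant}\quad\Longleftrightarrow\quad p(1)>0\ \text{ and }\ \bar\sigma\ll\lambda .
\]
Only the necessity of $p(1)>0$ remains to be checked. If $p(1)=0$, every point of $\gamma$ has another point within distance $R$. But Lemma~\ref{lm:vgg}(a), applied to a large ball, shows that under a quasi-invariant $\mucl$ this fails with positive probability.

\subsection{The same centres with opposite answers}

Let $\zeta=\ZZ^d+t$, with $t$ uniform in $[0,1)^d$. Let $\xi_x$ be a Poisson process with intensity $g(\cdot-x)$, where $g$ is a smooth positive probability density. This family is admissible. Given $t$, the process $\gamma$ is Poisson with intensity $\sum_{z\in\ZZ^d}g(\cdot-z-t)$. Let $g_0$ be the standard Gaussian density.

If $g=g_0*\one_{[0,1]^d}$, the intensity is identically $1$ (compare the cloaking of lattices in \cite{KKT}). Then $\mucl$ is the standard Poisson measure, which is stationary and tail trivial. Its form is irreducible.

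If $g=g_0$, take $\chi\in C_0^\infty(\RR^d)$ with integral $1$ and put
\[
Z_R:=R^{-d}\sum_{y\in\gamma}\chi(y/R)\cos2\pi y_1 .
\]
Expanding the intensity in a Fourier series gives $\EE[Z_R\mid t]\to e^{-2\pi^2}\cos2\pi t_1$. The conditional variance of $Z_R$ and its energy $\EE|\nabla Z_R|_\gamma^2$ are both $O(R^{-d})$. Compose $Z_R$ with a function in $C_b^\infty(\RR)$ that is the identity on $[-1,1]$. It follows that $\Ker\E_{\mucl}$ contains the non-constant function $e^{-2\pi^2}\cos2\pi t_1$, so the form is reducible.

Thus $\mu$ and the sizes do not determine irreducibility for an individual family, even in the stationary case. The same argument works when $t$ takes only the two values $0$ and $(\frac12,0,\dots,0)$.

\subsection{A lattice with a possible vacancy}

Let $\zeta$ be $\ZZ^d$ or $\ZZ^d\setminus\{0\}$, each with probability $1/2$. Then $\mu$ is tail trivial, but it is not trivial on $\T_m$ for any $m\ne1$. By Corollary~\ref{cor:iid}, i.i.d.\ sizes with $S=\{1,2\}$ give an irreducible form for every admissible family. For $S=\{1,3\}$ or $S=\{1\}$, some admissible family gives a reducible form. When $S=\{1\}$ we have $\omega=\zeta$, so $\mucl$ is tail trivial by Proposition~\ref{pr:01}. Without stationarity, therefore, tail triviality does not imply irreducibility.

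Now let each cluster be one point with a Gaussian displacement of variance $\sigma^2$. By Theorem~\ref{th:inv}, $\mucl$ fails to be ergodic exactly when the perturbed lattices with and without the vacancy have mutually singular distributions. For $d\ge3$, Peres and Sly \cite{PS} proved that there is $\sigma_c\in(0,\infty)$ such that these distributions are singular for $\sigma<\sigma_c$ and equivalent for $\sigma>\sigma_c$. So ergodicity undergoes a phase transition in the spread of the clusters.

\subsection{Irreducibility without ergodicity}

The last implication of Theorem~\ref{th:inv}(b) cannot be reversed. Let $X=\RR$, and let $\zeta$ be $\zeta_+=\{1,2,\dots\}$ or $\zeta_-=\zeta_++\frac12$, each with probability $1/2$. The $n$th centre of $\zeta_\pm$ produces one point, with density
\[
g_n^\pm:=g_0(\cdot-n)\pm a_n',\qquad a_n(y):=4^{-n}\,b(y-n)\sin(4^ny).
\]
Here $b\in C_0^\infty(0,1)$ is non-zero and so small that $|a_n'|\le g_0(\cdot-n)/2$ for all $n$. This family is admissible. Given the sign, the statistic
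\[
\frac1J\sum_{n\le J}\sum_{y\in\gamma}b(y-n)\cos(4^ny)
\]
has variance $O(1/J)$, and its mean tends to $\pm\frac12\int b^2\,\rd y$. So the sign can be recovered from $\gamma$, and $\mucl$ is not ergodic.

Let $P_n$ be the distribution obtained by using $g_i^+$ for $i\le n$ and $g_i^-$ for $i>n$. Then $\mucl=\frac12(P_0+P_\infty)$ and $P_n\le3^nP_0$. Also $|a_n|\le C\,4^{-n}g_n^-$. For $F\in\FC$, integration by parts in the $n$th point gives
\[
\Bigl|\int F\,\rd P_n-\int F\,\rd P_{n-1}\Bigr|\le2C\,4^{-n}\int|\nabla F|_\gamma\,\rd P_{n-1}\le C'(3/4)^n\,\E_{\mucl}(F)^{1/2}.
\]
Since $F$ is local, $\int F\,\rd P_n\to\int F\,\rd P_\infty$. Summing over $n$, we see that every element of $\Ker\E_{\mucl}$ has the same mean under $P_0$ and $P_\infty$. By Theorem~\ref{th:inv} it is a function of the sign, so it is constant. Hence $\E_{\mucl}$ is irreducible.

\end{document}
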